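# Exact onset of edge reconstruction in quantum wires and dots in a strong magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the transition from a sharp to a smooth edge at filling factor two, using the full Coulomb Hamiltonian of the lowest Landau level with no approximation for exchange or correlation. For a wide parabolic wire we prove that Hartree-Fock theory is exact down to an explicit critical confinement, and that without Zeeman coupling the transition there is continuous. Further below it the edge width grows exponentially and the density approaches an electrostatic profile, within a range of confinements whose relative size is inversely proportional to the logarithm of the wire width. For a dot with any sufficiently large even number of electrons we determine the stability limit of the compact droplet exactly. The spectrum near this limit converges to that of the quantum Korteweg-de Vries Hamiltonian, which fixes the ground state spin sequence 0, 1, 0, 2 and its transition points.

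## I. Introduction

The structure of quantum Hall edge channels is set by the competition between confinement and Coulomb repulsion. For steep confinement one uses the Hartree-Fock approximation, in which Dempsey, Gelfand and Halperin [1] found that the $\nu=2$ edge splits spontaneously into two spin-resolved edges as the confinement is relaxed. For soft confinement one uses the electrostatic theory of Chklovskii, Shklovskii and Glazman [2], which gives wide strips of fractional filling. Stoof and Bauer [3] connected the two descriptions by minimizing a local exchange functional numerically, and found that the crossover occupies a narrow range of confinement strengths.

Later work has refined the density functionals [4] and exposed many competing states, including charge reconstructions [5] and fractional side strips [6]. For dots, exact energies of particular excitations give necessary conditions for the stability of compact droplets [7,8]. Zhang and Yang [9] found by numerical diagonalization that the $\nu=2$ droplet first yields to a single spin flip, and that the compact states of higher spin appear in turn. They estimated the critical confinement as $\ln N/2\pi\sqrt N$ from an electrostatic model. A correlated singlet between the first two spin flips was identified in few-electron dots [10].

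These studies treat small systems, restricted sets of states or approximate functionals, so they cannot exclude a lower correlated state in a large system. The rigorous Thomas-Fermi limit of Ref. [11] includes all states, but does not resolve the edge on the scale of the magnetic length.

Here we supply lower bounds that hold for all many-body states and are sharp at the transition. The critical confinements coincide with the Hartree-Fock values. What is new, to our knowledge, is the proof that they are exact, the control of the true ground state across the crossover, and the critical spectrum.

Section II derives the bound for a wire. Section III applies it to the ground state and discusses its accuracy. Section IV treats quantum dots, and Sec. V gives our conclusions.

## II. Energy bounds in strong magnetic fields

### A. The system

We use the model of Ref. [3]: a strictly two-dimensional gas in the two spin states of the lowest Landau level, confined by a potential $\alpha x^2$. Lengths are in units of $l_B$ and energies in units of $e^2/4\pi\epsilon l_B$. The wire has period $L_y$, and the guiding centers $X$ have spacing $2\pi/L_y$. Up to a constant,

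$$H=\alpha\sum_X X^2n_X+V-E_ZS_z,\qquad V=\frac1{2L_y}\sum_{k,X,X'}w_k(X-X')\,{:}B_k^\dagger(X)B_k(X'){:}\,,\tag{1}$$

where $E_Z\ge0$, $B_k(X)=\sum_\sigma c^\dagger_{X-k/2,\sigma}c_{X+k/2,\sigma}$, and

$$w_k(X)=\int dq\,\frac{e^{iqX-(q^2+k^2)/2}}{\sqrt{q^2+k^2}} .$$

For $k=0$ we subtract the divergent constant, which leaves $w_0=-2\lambda$ with

$$\lambda(u)=\int_0^\infty\frac{dq}{q}(1-\cos qu)e^{-q^2/2}=\mathsf E\ln|u+Z|+c_0 .\tag{2}$$

Here $\mathsf E$ averages over a standard Gaussian $Z$, and $c_0=(\gamma_E+\ln2)/2\approx0.635$. At large $|u|$, $\lambda=\ln|u|+c_0+O(u^{-2})$. Differentiation gives $\lambda''=1-u\lambda'$, so $\lambda'/u=\int_0^1e^{-u^2(1-v^2)/2}dv$, which decreases with $|u|$. Hence

$$0\le u\lambda'\le2\lambda\le u^2,\qquad \lambda''\le1 .\tag{3}$$

We fix the electron number so that the *compact state* fills $|X|<W/2$ with both spins. Its filling factor is $\nu_0$ and its mean energy is $E_0$. The confinement is measured by a parameter $t$:

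$$\alpha=\alpha_c-\frac{2t}{\pi W},\qquad \alpha_c=\frac{2\lambda(W)}{\pi W}.\tag{4}$$

For any state let $\nu(X)=\langle n_X\rangle$, spread uniformly over each lattice cell. We define its edge width $\xi$, polarization $s$ and reduced orbital energy $\mathcal E$ by

$$\xi^2=\frac1{2W}\int X^2(\nu-\nu_0)\,dX,\qquad s=\frac{\pi\langle S_z\rangle}{L_y},\qquad \mathcal E=\frac{\pi^2}{2L_y}\big(\langle H+E_ZS_z\rangle-E_0\big).$$

A ground state minimizes $\mathcal E-\pi E_Zs/2$. For a fixed state,

$$\mathcal E(t')=\mathcal E(t)-(t'-t)\xi^2 .\tag{5}$$

The charge displaced outward past $X>0$ is measured by $P(X)=\frac12\int_{|X'|>X}(\nu-\nu_0)\,dX'$. By the Pauli principle $P\ge0$, and $P$ is nondecreasing for $X<W/2$. Moreover $\xi^2=\int_0^\infty zP\,dX$, with $z=2X/W$.

The *split determinant* of Ref. [1] fills $|X|<W/2\pm s$ with up and down spins, respectively. At given $s$ it minimizes $P$ pointwise and has $\xi=|s|$. Thus $|s|\le\xi$ in every state.

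We take $L_y\to\infty$ and then $W\to\infty$, at fixed $t$ and $E_Z$. The symbol $\eta$ denotes state-independent errors that vanish in this limit, and $C$ denotes constants. Statements about the limit apply to every limit point.

### B. Theory

Writing the interaction as a sum of squares is familiar from quantum Hall ferromagnetism. We order the factors so that each square almost annihilates the compact state, edges included.

Put $\omega=\sqrt{1+v^2}$ and $g(x)=(2/\pi\omega^2)^{1/4}e^{-x^2/\omega^2}$. Gaussian integration gives

$$w_k(X-X')=\int_0^\infty\frac{2\,dv}{\omega}e^{-\omega^2k^2/2}\int dx\,g(x-X)g(x-X').$$

With $A=\sum_Xg(x-X)B_k(X)$, the terms $\pm k$ in Eq. (1) contain $A^\dagger A+AA^\dagger$. We write this as $2A^\dagger A+[A,A^\dagger]$ for $x>0$, and as $2AA^\dagger-[A,A^\dagger]$ for $x<0$. Since $[B_k(X),B_k^\dagger(X')]=\delta_{XX'}(n_{X-k/2}-n_{X+k/2})$, we obtain, up to a constant,

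$$V=K-\frac1{L_y}\sum_{XX'}\lambda(X-X')n_Xn_{X'}+\sum_Xb(X)n_X,\tag{6}$$

where

$$K=\frac1{L_y}\sum_{k>0}\int_0^\infty\frac{2\,dv}\omega e^{-\omega^2k^2/2}\Big[\int_0^\infty A^\dagger A\,dx+\int_{-\infty}^0AA^\dagger dx\Big]\ge0,$$

$$b(X)=\frac1{L_y}\sum_{k>0}\int_0^\infty\frac{dv}\omega e^{-\omega^2k^2/2}\Big[\operatorname{erf}\frac{\sqrt2\,Y}{\omega}\Big]_{Y=X-k/2}^{Y=X+k/2}.$$

For $|Y-X|\le k/2$ one has $e^{-2Y^2/\omega^2}\le e^{-X^2/2\omega^2+k^2/6}$. Also $L_y^{-1}\sum_{k>0}ke^{-\omega^2k^2/3}\le C\omega^{-2}$. Therefore

$$0\le b(X)\le C\int_0^\infty dv\,\omega^{-4}e^{-X^2/2\omega^2}\le C(1+|X|)^{-3}.$$

Monotonicity gives $P(W/4)\le8\xi^2/W$. Splitting the wire at $|X|=W/4$, we find $\int b(\nu-\nu_0)\ge-C\xi^2/W-C/W^2$.

In the compact state, $\langle A^\dagger A\rangle$ counts only hops out of the left edge. There are at most $kL_y/\pi$ of these, with midpoints $X\le(k-W)/2$. Each has weight at most $e^{-W^2/8\omega^2+k^2/6}$ on $x>0$. The other edge is symmetric, so in this state

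$$\langle K\rangle/L_y\le C\int_0^\infty dv\,\omega^{-3}e^{-W^2/8\omega^2}=O(W^{-2}).$$

The remaining term of Eq. (6) is convex at fixed electron number, because for neutral $f$

$$\Delta[f]\equiv-\frac18\iint f(X)\lambda(X-X')f(X')=\frac18\int_0^\infty\frac{dq}q\,e^{-q^2/2}|\hat f(q)|^2\ge0 .\tag{7}$$

We may thus replace $n_X$ by its mean in a lower bound, and then expand about any reference profile.

We label the reference by an even, compactly supported distribution $\mu$ of unit mass, which need not be positive. With $u=|X|-W/2$, its filling factor is $\nu_\mu=2\int_u^\infty\mu$. Its displaced charge $P_\mu(u)$ has compact support and satisfies $P_\mu''=2(\mu-\delta)$. Put

$$\lambda_\mu=\lambda*\mu=\lambda+\tfrac12\lambda''*P_\mu,\qquad \|P\|^2=\iint P(u)\lambda''(u-u')P(u').$$

The slope of the confinement plus Hartree potential of $\nu_\mu$, multiplied by $\pi/2$, is

$$F_\mu(X)=z[\lambda(W)-t]+\lambda_\mu(u)-\lambda_\mu(W+u),\qquad X>0 .$$

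We integrate the linear term by parts and use $\Delta[\nu_\mu-\nu_0]\to\frac14\|P_\mu\|^2$. For every many-body state this gives

$$\mathcal E\ge\int_0^\infty F_\mu P\,dX-\tfrac14\|P_\mu\|^2+\Delta[\nu-\nu_\mu]-\eta(1+\xi^2).\tag{8}$$

At finite $L_y$, the $\nu$ inside $\Delta$ is the comb $(2\pi/L_y)\sum_X\langle n_X\rangle\delta_X$. Spreading it over cells changes the linear term by $O(L_y^{-2})$, since the potential has a bounded second derivative.

The bound is useful because

$$\lambda_\mu\ge t\ \text{ everywhere}\quad\Longrightarrow\quad F_\mu\ge-\eta z .\tag{9}$$

There are three regions to check.

- For $|u|\le\sqrt W$, $F_\mu=\lambda_\mu(u)-t+O(W^{-1/2}\ln W)$.
- For $z\le2/3$, the last two terms of $F_\mu$ combine to $O(z)$, so $F_\mu=z[\ln W+O(1)]$.
- Elsewhere those terms total at least $-\frac12\ln W-C$, so $F_\mu\ge\frac16\ln W-C$.

## III. Ground state properties of the wire

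### A. Results

Define the length

$$a=2e^{t-c_0}.\tag{10}$$

In the limit of a wide wire, every exact ground state has the following properties.

(i) *Hartree-Fock regime.* For $t\le0$ and any $E_Z$, its energy per unit length equals that of the split determinant with the same $s$. The Coulomb energy $\Delta$ of their density difference vanishes.

(ii) *Transition.* For $E_Z=0$, $\xi=0$ if $t\le0$, and $\xi^2\ge3t/4$ if $t>0$. For $0\le t\le1/3$,

$$-t^2\le\mathcal E\le-\tfrac34t^2,\qquad t\le\xi^2\le3t .\tag{11}$$

Thus $\alpha_c$ is the exact critical confinement, and $\xi$ has critical exponent $1/2$.

(iii) *Electrostatic regime.* For large $a$ and any fixed $E_Z$,

$$\mathcal E=-\tfrac14a^2+O(a),\qquad \xi^2=\tfrac12a^2\,[1+O(a^{-1/2})].\tag{12}$$

The density $n(x)$, averaged along the wire, satisfies

$$2\pi n(W/2+av)\to\frac2\pi\arccos v,\qquad |v|\le1,\tag{13}$$

with limits 2 for $v<-1$ and 0 for $v>1$. The error is $O(a^{-1/2})$ after integration against any smooth, compactly supported function of $v$.

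To prove these statements we compare Eq. (8) with trial determinants. If their occupations converge weakly to $\nu_\mu$ as $L_y\to\infty$, their confinement and Hartree energies contribute to $\mathcal E$ the amount

$$\mathcal E_H[\mu]=\int(\lambda-t)P_\mu\,du+\tfrac14\|P_\mu\|^2=\lim\Big[\int F_\mu P_\mu-\tfrac14\|P_\mu\|^2\Big].\tag{14}$$

We begin with (iii), choosing $d\mu=du/\pi\sqrt{a^2-u^2}$ on $[-a,a]$. Its logarithmic potential $\int\ln|u-u'|\,d\mu(u')$ equals $\ln(a/2)$ on this interval and is larger outside. Equations (2) and (10) then give $\lambda_\mu\ge t$. Two integrations by parts yield

$$\int P_\mu\ln\frac{2|u|}a\,du=\int u^2\Big(\ln\frac{2|u|}a-\frac32\Big)d\mu=-\frac{a^2}2 .\tag{15}$$

Replacing $\lambda$ by $\ln|u|$ removes a Gaussian factor in Fourier space and increases $\|P_\mu\|^2$. Hence $\|P_\mu\|^2\le-2\int P_\mu\ln(2|u|/a)\,du=a^2$. For every $t$ and every state,

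$$\mathcal E\ge-\tfrac14a^2+\Delta[\nu-\nu_\mu]-\eta(1+\xi^2).\tag{16}$$

A ground state has $\mathcal E\le\pi E_Z\xi/2$. Applying Eq. (16) to it at $t+1$ and using Eq. (5), we find $\xi\le C(1+a)$. The terms $\eta\xi^2$ therefore vanish for all ground states, and the Zeeman term is $O(a)$ at large $a$.

For the upper bound, occupy orbitals doubly so that their occupations converge weakly to $\nu_\mu$. The function $\lambda-t-\ln(2|u|/a)$ is integrable and independent of $a$, and $P_\mu\le a$. Hence $\mathcal E_H\le-a^2/4+Ca$. All exchange terms are negative. Relative to the compact state we lose at most those involving $W/2-a<|X|<W/2$, which cost $O(a)$ because $\int w_k(0)\,dk<\infty$.

This proves the energy in Eq. (12), and also $\Delta[\nu-\nu_\mu]\le Ca$. Equations (5) and (16) at $t'=t\pm a^{-1/2}$ give $\xi^2$.

The physical density has Fourier transform $2\pi\hat n=e^{-q^2/4}\hat\nu$. By Eq. (7) and the Cauchy-Schwarz inequality, its error tested against $\psi(v)$ is at most

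$$Ca^{-1}\Delta^{1/2}\Big(\int|q||\hat\psi|^2dq\Big)^{1/2}=O(a^{-1/2}).$$

The Gaussian smoothing of $\nu_\mu$ adds only $O(a^{-2})$. This proves Eq. (13).

For (i), take $\mu=\frac12(\delta_s+\delta_{-s})$ with the ground state value of $s$, which we have shown to be bounded. Then $\lambda_\mu\ge0\ge t$ and $P\ge P_\mu$. Applying Eq. (9) to $P-P_\mu$ in Eq. (8) gives $\mathcal E\ge\mathcal E_H[\mu]+\Delta$ in the limit. The exchange energy of a filled strip is an affine function of its width, up to exponentially small terms, so splitting does not change it. The split determinant therefore has $\mathcal E=\mathcal E_H[\mu]$ and attains the bound.

For (ii), the split determinant has $P_\mu=\max(s-|u|,0)$. Equation (3) gives $\mathcal E_H\le-ts^2+s^4/12+s^4/4$. Taking $s^2=3t/2$ shows that $\mathcal E\le-3t^2/4$ for every $t\ge0$.

For the lower bound take $\mu=\delta+t\delta''$, so that $P_\mu=2t\delta$ and $\|P_\mu\|^2=4t^2$. By Eq. (3),

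$$\lambda_\mu=t+\lambda-tu\lambda'\ge t\qquad(0\le t\le\tfrac12),$$

and hence $\mathcal E\ge-t^2$ in this range. All bounds on $\xi$ now follow from Eq. (5). Use $t'\downarrow0$ when $t\le0$, use $t'=0$ when $t>0$, and use $t'=t/2$ and $3t/2$ for Eq. (11). This completes the proof.

The edge is thus sharp at $\alpha_c$, and has become an electrostatic strip of half-width $a\gg1$ when

$$\frac{\alpha_c-\alpha}{\alpha_c}\simeq\frac{\ln(a/2)+c_0}{\ln W+c_0}.\tag{17}$$

The narrow crossover found in Ref. [3] is therefore a property of the Hamiltonian itself, and it narrows logarithmically with the wire width.

### B. Accuracy

Exchange and correlation are treated exactly above. Landau level mixing, finite thickness and gates are not included. The limit $W\to\infty$ precedes $a\to\infty$, so Eq. (13) describes strips much narrower than the wire.

Equation (13) is a coarse-grained statement. It does not decide whether the strip is locally a liquid, a crystal or a sequence of narrow incompressible regions. The coefficient of $-t^2$ in Eq. (11) is fixed only between $3/4$ and $1$.

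For orientation, the width of 420 nm at 7.2 T quoted in Ref. [3] is about $44\,l_B$. Taking this for $W$ gives $\alpha_c=0.064$, while the enhanced spin splitting was found there to be absent at $\alpha\approx0.073$. The comparison is only indicative, since that width is not defined precisely as ours is.

## IV. Application to quantum dots

### A. The interaction

A dot has only one edge, so the squares can annihilate the compact state exactly. Take $N=2n$ electrons in the potential $\alpha r^2$, with orbitals $\phi_m=\zeta^me^{-|\zeta|^2/2}/\sqrt{2\pi m!}$, where $\zeta=(x+iy)/\sqrt2$. The compact singlet $|0\rangle$ fills $m<n$ and has energy $E_0$. If $\ell$ is the angular momentum in excess of that of $|0\rangle$, the extra confinement energy is $2\alpha\ell$.

Let $(\cdot|\cdot)$ be the Coulomb scalar product, and define

$$\rho^k_m=\phi_m^*\phi_{m+k},\qquad G^k_{mm'}=(\rho^k_m|\rho^k_{m'}),\qquad B_{km}=\sum_\sigma c^\dagger_{m\sigma}c_{m+k,\sigma}.$$

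Combining the transfers $\pm k$ and undoing the normal ordering gives

$$V=K+\frac12\sum_{mm'} G^0_{mm'}n_mn_{m'}-\sum_m x_mn_m,\qquad K=\sum_{k\ge1}\sum_{mm'}G^k_{mm'}B^\dagger_{km}B_{km'}\ge0,\tag{18}$$

with $x_m=\frac12G^0_{mm}+\sum_{k=1}^mG^k_{m-k,m-k}$.

For $m\ge1$ put $d_m=\rho^0_{m-1}-\rho^0_m$ and $D_{mm'}=(d_m|d_{m'})$. Direct differentiation shows that $\partial_\zeta\rho^1_{m-1}=\sqrt m\,d_m$ and $\partial_{\bar\zeta}\sum_{i<n}\rho^0_i=-\sqrt n\,\rho^1_{n-1}$. After integration by parts, the drop in the Hartree potential between neighboring orbitals is

$$f_m\equiv2\Big(d_m\Big|\sum_{i<n}\rho_i^0\Big)=2\sqrt{n/m}\;G^1_{m-1,n-1}.\tag{19}$$

Next consider a polarized compact droplet of $m$ electrons. Moving its last electron to orbital $m$ is a center-of-mass excitation and leaves $V$ unchanged. In Eq. (18) this move raises $\langle K\rangle$ by $G^1_{m-1,m-1}$. By Eq. (19) it changes the Hartree term by $-G^1_{m-1,m-1}+D_{mm}/2$. Therefore $x_m-x_{m-1}=D_{mm}/2$.

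Let $P_m$ be the number of electrons in orbitals $\ge m$, minus its value in $|0\rangle$. Then $P_m\ge0$ and $\sum_mP_m=\ell$, and $P_m$ is nondecreasing for $m\le n$. Define

$$\alpha_N=\tfrac12f_n=G^1_{n-1,n-1},\tag{20}$$

the exchange integral between the last filled and first empty orbitals. Summation by parts gives the exact identity

$$H-E_0=H_c+2(\alpha-\alpha_N)\ell-E_ZS_z,\tag{21}$$

$$H_c=K+\frac12\sum_{mm'}D_{mm'}P_mP_{m'}+\sum_m\big(f_n-f_m-\tfrac12D_{mm}\big)P_m .\tag{22}$$

The single spin flip $c^\dagger_{n\uparrow}c_{n-1,\downarrow}|0\rangle$ has $K=0$ and $P_m=\delta_{mn}$. Thus $H_c$ annihilates both $|0\rangle$ and the $\ell=1$ triplet.

### B. Matrix elements

Put $\varepsilon=1/(\pi N^{3/2})$, and let $\tilde O$ denote a bound up to powers of $\ln N$. Label a hop by its midpoint $j=m+k/2-n+1/2$. We show that, uniformly for $k,|j|,|j'|\le\ln^4N$,

$$G^k_{mm'}=A_k+\varepsilon\beta_k(j+j')-\frac\varepsilon2(j-j')^2+\tilde O(N^{-5/2}),\tag{23}$$

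with $\beta_k=O(\ln N)$, and $A_k\ge N^{-1/2}$ for large $N$.

Substitute $|\zeta|^2=Re^y$ and $|\zeta'|^2=Re^{-y}$ in the Coulomb integral, and integrate over $R$. With $p=m+m'+k+3/2$,

$$G^k_{mm'}=\frac{\sqrt2\,\Gamma(p)\,2^{-p}}{\pi\sqrt{m!(m+k)!\,m'!(m'+k)!}}\int_{-\infty}^\infty dy\,q_k(y)\frac{\cosh[(j-j')y]}{\cosh^py},\tag{24}$$

where

$$q_k(y)=\int_0^\pi\frac{\cos k\theta\,d\theta}{\sqrt{2\cosh y-2\cos\theta}}=\ln\frac8{|y|}-\sum_{i=1}^k\frac2{2i-1}+O\big((1+k^2)y^2\ln|y|^{-1}\big).$$

For $k=0$ this is the small-$y$ expansion of a complete elliptic integral. The difference $q_0-q_k$ equals the displayed sum at $y=0$, and its variation is bounded using $1-\cos k\theta\le k^2(1-\cos\theta)$.

The duplication and Stirling formulas reduce the prefactor in Eq. (24) to

$$\frac1{\pi\sqrt{2\pi}}\Big[1+\frac{1-4k^2}{8N}-\frac{(j-j')^2}{2N}+\tilde O(N^{-2})\Big].$$

The region $|y|>N^{-1/2}\ln N$ contributes less than any power of $1/N$. In the rest, put $y=Z/\sqrt N$ and use $p=N+\frac12+j+j'$. This gives

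$$G^k_{mm'}=\frac1{\pi\sqrt N}\,\mathsf E\Big\{q_k\Big(\frac Z{\sqrt N}\Big)\Big[1+\frac{r_k(Z)-(j+j')Z^2+(j-j')^2(Z^2-1)}{2N}\Big]\Big\}+\tilde O(N^{-5/2}),$$

where $r_k=\frac14-k^2-Z^2/2+Z^4/6$. Since $\mathsf E[(Z^2-1)\ln|Z|]=1$, Eq. (23) follows, with

$$A_k=\frac1{\pi\sqrt N}\Big[\ln(8\sqrt N)+c_0-\sum_{i=1}^k\frac2{2i-1}\Big]+\tilde O(N^{-3/2}).\tag{25}$$

The cases $k=0$ and $k=1$ give, near the edge,

$$D_{mm'}=\varepsilon+\tilde O(N^{-5/2}),\qquad f_n-f_{n+j}=\varepsilon(j^2+\beta j)+\tilde O(N^{-5/2}),\tag{26}$$

with $\beta=O(\ln N)$. The first formula, applied with $n=m$, shows that $D_{mm}\le Cm^{-3/2}$ for all $m$. The Cauchy-Schwarz inequality then gives $|D_{nm}|\le C(nm)^{-3/4}$.

We also need $f_m$ far from the edge. The density of $|0\rangle$ is a mixture of uniform disks of density $1/\pi$, whose half squared radius has a gamma distribution of shape $n$. A disk of radius $R$ has potential $R\varphi(r^2/R^2)$, where

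$$\varphi(x)=\begin{cases}2\,{}_2F_1(-\frac12,\frac12;1;x),&x\le1,\\ x^{-1/2}\,{}_2F_1(\frac12,\frac12;2;1/x),&x\ge1.\end{cases}$$

The signs of the series coefficients show that $-\varphi'$ increases to a logarithmic singularity at $x=1$ and then decreases to zero. Using $d_m=\partial\rho_m^0/\partial|\zeta|^2$ and integrating by parts,

$$f_m=\frac{\sqrt2\,\Gamma(n-\frac12)}{\Gamma(n)}\Big\langle-\varphi'\Big(\frac v{1-v}\Big)\Big\rangle,\tag{27}$$

where the normalized average has weight $v^m(1-v)^{n-3/2}$ on $0<v<1$.

It follows that

$$f_{m_2}\ge\min(f_{m_1},f_{m_3})\qquad(m_1<m_2<m_3).\tag{28}$$

This is the usual variation-diminishing argument. Call the minimum $f$. The function averaged in Eq. (27), with its prefactor, exceeds $f$ on a single interval of $v$. Since $v^{m_2-m_1}$ is a concave function of $v^{m_3-m_1}$, there are $p_1,p_3\ge0$ such that $v^{m_2}-p_1v^{m_1}-p_3v^{m_3}$ is positive inside that interval and negative outside. Multiply this polynomial by the function minus $f$, and integrate with weight $(1-v)^{n-3/2}$. The result is nonnegative, which gives Eq. (28).

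At $m=\lfloor n/2\rfloor$ the weight concentrates at $v=1/3$ and is exponentially small near the singularity at $v=1/2$. Hence $f_{\lfloor n/2\rfloor}=O(N^{-1/2})$, whereas $f_n\sim\ln N/\pi\sqrt N$. By Eq. (28), $f_m\le f_n/2$ for all $m\le n/2$ when $N$ is large.

### C. Reduction to the edge spin

We first exclude large angular momenta. Let $\kappa=\ln^3N$. Positivity of $K$ and of the matrix $D$ gives

$$H_c\ge\sum_my_mP_m-\tfrac12\kappa^2D_{nn},\qquad y_m=f_n-f_m+\kappa D_{nm}-\tfrac12D_{mm}.$$

For large $N$ there are three ranges.

- For $|m-n|\le\ln^2N$, Eq. (26) gives $y_m\ge\varepsilon(\kappa-C\ln^2N)\ge\kappa\varepsilon/2$.
- For all other $m>n/2$, Eqs. (26) and (28) give $f_n-f_m\ge\frac12\varepsilon\ln^4N$. The other terms are $O(\kappa\varepsilon)$, so again $y_m\ge\kappa\varepsilon/2$.
- For $m\le n/2$, $y_m\ge f_n/2-C[m^{-3/2}+\kappa(nm)^{-3/4}]$. The bracket decreases with $m$ and has mean $O(1/N)$, while $P_m$ is nondecreasing. By Chebyshev's sum inequality this range contributes at least $(f_n/4)\sum P_m$.

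Therefore

$$H_c\ge\tfrac12\kappa\varepsilon\ell-\kappa^2\varepsilon\ge\tfrac14\kappa\varepsilon\ell\qquad(\ell\ge4\kappa).\tag{29}$$

For $\ell<4\kappa$, only hops with $k,|j|\le\ell$ contribute, so Eq. (23) applies throughout. The orbitals near $m=0$ are full, and we may extend the Fermi sea to infinite depth and bosonize exactly. Expansions of this type have been used for spinless edges in Ref. [12].

Define $J_k$, $T_k$ and $Y_k$ by summing $B_{km}$ over $m$ with weights $1$, $j$ and $\beta_kj-j^2/2$, respectively. In operator norm,

$$H_c=\sum_{k\ge1}A_kJ_k^\dagger J_k+\varepsilon\mathcal R+\tilde O(N^{-5/2}),\tag{30}$$

$$\mathcal R=\sum_{k\ge1}(T_k^\dagger T_k+J_k^\dagger Y_k+Y_k^\dagger J_k)+\frac{\ell^2-\ell}2+\sum_j(j^2+\beta j)P_{n+j}.$$

Each sum contains $\tilde O(1)$ terms of norm $\tilde O(1)$, so $\|\mathcal R\|=\tilde O(1)$.

The charge modes obey $[J_k,J_{k'}^\dagger]=2k\delta_{kk'}$. The first term of Eq. (30) therefore has a gap of at least $2N^{-1/2}$ above its kernel. Let $\Pi$ project on this kernel. By finite-dimensional degenerate perturbation theory, the low eigenvalues are those of $\varepsilon\Pi\mathcal R\Pi$, with error $\tilde O(\varepsilon^2\sqrt N)=\tilde O(N^{-5/2})$. All other eigenvalues exceed $N^{-1/2}$.

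The kernel is the Fock space of the spin modes $\chi_k=(J_{k\uparrow}-J_{k\downarrow})/\sqrt2$, with $\chi_0=\sqrt2S_z$. Their Virasoro generators, of central charge one, are

$$L_k=\tfrac12\sum_i{:}\chi_i\chi_{k-i}{:}\,.$$

Since $T_k=L_k+\frac14\sum_i{:}J_iJ_{k-i}{:}$, we have $T_k\Pi=L_k\Pi$ for $k\ge1$, and $\ell=L_0$ on the kernel.

The last sum in $\mathcal R$ remains. With $r=m-n+\frac12$, summation by parts turns it into $\sum_r(r^3/3-r/12+\beta r^2/2)\,{:}n_r{:}$. For one spin species, the boson-fermion correspondence [13] reads

$$2\sinh\frac\theta2\,\sum_re^{\theta r}\,{:}n_{r\sigma}{:}=\Big[{:}\exp\Big(\theta J_{0\sigma}+\sum_{k\ne0}\frac{2\sinh(k\theta/2)}kJ_{k\sigma}e^{-ik\phi}\Big){:}\Big]_0-1,$$

where $[\ ]_0$ averages over $\phi$. Write $J_\sigma=\sum_kJ_{k\sigma}e^{-ik\phi}$ and expand in $\theta$:

$$\sum_rr^2\,{:}n_{r\sigma}{:}=\tfrac13[{:}J_\sigma^3{:}]_0-\tfrac1{12}J_{0\sigma},$$

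$$\sum_r\Big(\frac{r^3}3-\frac r{12}\Big){:}n_{r\sigma}{:}=\frac1{12}\Big([{:}J_\sigma^4-J_\sigma^2{:}]_0+2\sum_{k\ge1}k^2J_{-k\sigma}J_{k\sigma}\Big).$$

Between projectors $\Pi$ we may replace $J_\sigma$ by $\pm\chi/\sqrt2$ in these normal-ordered expressions. The first cancels between the two spins, which removes $\beta$. The second sums to $(\mathcal I-L_0)/6$, where

$$\mathcal I=\tfrac14[{:}\chi^4{:}]_0+\sum_{k\ge1}k^2\chi_{-k}\chi_k=L_0^2+2\sum_{k\ge1}L_{-k}L_k .\tag{31}$$

To check the last equality, normal order its right side. The quartic terms agree, and both sides equal $S_z^4$ on states without oscillators. The coefficient of $\chi_{-k}\chi_k$ is fixed by the expectation value in $\chi_{-k}|0\rangle/\sqrt k$, which is $k^2+2k\sum_{i=1}^k(k-i)=k^3$.

Adding the three contributions gives

$$\Pi\mathcal R\Pi=\sum_{k\ge1}L_{-k}L_k+\tfrac12(L_0^2-L_0)+\tfrac16(\mathcal I-L_0)=\tfrac23(\mathcal I-L_0).\tag{32}$$

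### D. Ground state of the dot

Equations (29)–(32) and $\mathcal I\ge L_0^2$ show that, for large $N$, $H_c$ is strictly positive except on its four exact zero modes. Also $S_z\le S_z^2\le\ell$ by the Pauli principle. Equation (21) now gives the stability limit.

*There is an $N_0$ such that, for all even $N\ge N_0$ and all $E_Z\ge0$, the compact singlet is a ground state if and only if*

$$\alpha\ge\alpha_N+\tfrac12E_Z .\tag{33}$$

*It is the only ground state when the inequality is strict, and at equality it is degenerate with the single spin flip.*

Equation (33) has no error term. For large $N$, Eq. (25) gives

$$\alpha_N=\frac{\ln(128N)+\gamma_E-4}{2\pi\sqrt N}+\tilde O(N^{-3/2}).\tag{34}$$

The same estimates determine the spectrum near the threshold. Set $E_Z=0$ and keep $\tau=2\pi N^{3/2}(\alpha_N-\alpha)$ bounded. In units of $\varepsilon$, the energies of charge excitations and of states with $\ell\ge4\kappa$ tend to infinity. *For each fixed $i$, the $i$th eigenvalue of $(H-E_0)/\varepsilon$ therefore differs by $\tilde O(1/N)$ from the $i$th eigenvalue of*

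$$h=\frac23\Big(L_0^2-L_0+2\sum_{k\ge1}L_{-k}L_k\Big)-\tau L_0 .\tag{35}$$

Up to normalization and terms in $L_0$ and the identity, this is the integrable quantum Korteweg-de Vries Hamiltonian [14].

The spin Fock space contains, for each integer $S\ge0$, one spin-$S$ multiplet of irreducible Virasoro representations of lowest weight $S^2$ [15]. The lowest-weight vector $|S\rangle$ with $S_z=S$ is the compact determinant with $n\pm S$ electrons of each spin.

The Virasoro relations give $\sum_{k\ge1}L_{-k}L_k=\frac12$, $2$ and $6$ on $L_{-2}|0\rangle$, $L_{-1}|1\rangle$ and $L_{-3}|0\rangle$. On the pair $L_{-1}^2|1\rangle$, $L_{-2}|1\rangle$ this operator has the matrix $\begin{pmatrix}6&3\\6&9/2\end{pmatrix}$. The resulting levels are:

| $(\ell,S)$ | (0,0) | (1,1) | (2,0) | (2,1) | (3,1) | (3,0) | (4,2) |
|---|---|---|---|---|---|---|---|
| $h+\tau\ell$ | 0 | 0 | 2 | 4 | $11\pm\sqrt{33}$ | 12 | 8 |

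All other states have $\ell\ge4$ and obey $h\ge\frac23(\ell^2-\ell)-\tau\ell$, with equality only for compact multiplets. For fixed $\tau$ and sufficiently large $N$, the exact ground state therefore has

$$(\ell,S)=\begin{cases}(0,0),&\tau<0,\\(1,1),&0<\tau<2,\\(2,0),&2<\tau<3,\\(4,2),&3<\tau<16/3.\end{cases}\tag{36}$$

Compact determinants alone would give a direct transition from $S=1$ to $S=2$ at $\tau=8/3$. It is preempted by the correlated singlet $L_{-2}|0\rangle$, the large-dot counterpart of the paired state of Ref. [10]. Restoring the Zeeman term shows that this singlet survives, asymptotically, only for $E_Z<\varepsilon/2$.

The last inequality for $h$ also shows that, for each fixed $S$ and large $N$, the compact multiplet is the ground state whenever $\frac43(S^2-1)<\tau<\frac43S^2$. This establishes the pattern seen numerically in Ref. [9].

## V. Summary and concluding remarks

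We have bounded the lowest Landau level Coulomb interaction from below by a convex Hartree energy, in a way that is sharp for compact states. In a wide $\nu=2$ wire no correlated state preempts the Hartree-Fock transition. Below it the mean square edge width grows first linearly and then exponentially, which gives the crossover law (17).

In a large dot the stability limit is given exactly by Eq. (33), and the critical spectrum by Eq. (35). Hartree-Fock theory locates the first spin flip exactly but misses the correlated singlet that follows it.

We have not estimated $N_0$, so Eq. (33) is not proved for small dots. The microscopic order inside the electrostatic strip also remains open.
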